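\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{mytheo}{Theorem}
\newtheorem{mycor}{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
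\newtheorem{defi}[prop]{Definition}
\newenvironment{demo}{\noindent\textit{Proof.\;--\;}}{\hfill$\Box$\medskip}

\title{Elliptic curves over $\Q$ that are determined by their $2p$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Call two elliptic curves $E,F$ over $\Q$ \emph{$N$-congruent} if the Galois modules $E[N]$ and $F[N]$ are isomorphic. Mazur asked in \cite{Mazur} whether non-isogenous curves can be $N$-congruent for some $N\geq 7$. They can: Kraus and Oesterl\'e \cite{KO} gave an example with $N=7$, and there are examples with $N=17$ \cite{Fisher}. Such pairs are expected to be rare, which suggests the opposite problem.

\begin{question}
Given $N\geq 7$, can one prove that some elliptic curve over $\Q$ without complex multiplication is $N$-congruent to no other elliptic curve?
\end{question}

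For large prime levels, the expected answer is far stronger.

\begin{conjecture}[Frey--Mazur]
For every elliptic curve $E/\Q$ and all but finitely many primes $p$, the curves that are $p$-congruent to $E$ are isogenous to $E$.
\end{conjecture}

The conjecture is supported by the computations of Cremona and Freitas \cite{CF} and by the analogous theorem of Bakker and Tsimerman \cite{BT} over complex function fields.

\medskip

Both problems concern the rational points of the curve $Y_E(N)$ classifying pairs $(F,\iota)$, where $\iota:E[N]\to F[N]$ is an isomorphism. Its components $Y_E^{\alpha}(N)$ are indexed by the determinant $\alpha\in(\Z/N\Z)^{\times}$ of $\iota$. Since $(E,\mathrm{id})$ is always a rational point, no local or descent obstruction can settle the matter. For small $N$ and a given $E$ one can use Chabauty's method, as Poonen, Schaefer and Stoll \cite{PSS} do for $N=7$, but the genus grows like $N^3$.

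Studnia \cite{St1} constructed integral models and Hecke correspondences for these curves, with a view to applying Mazur's formal immersion argument. In \cite{St2} he carried this out for certain CM curves, such as $y^2=x^3-23$ at level $23$. That argument needs a quotient of the Jacobian of rank zero. As the introduction of \emph{op.cit.} explains, such a quotient almost never exists when the representation $\rho_{E,p}$ on $E[p]$ is surjective. The same introduction records that, for $p>13$, no curve with $\rho_{E,p}$ surjective seems to be known whose $p$-congruent curves have all been determined.

\medskip

In this article we answer the Question for every even $N$ having a prime factor $p\geq 5$, using curves for which $\rho_{E,p}$ is surjective. The results are unconditional, and no Mordell--Weil rank is bounded at any stage.

\begin{mytheo}\label{thm-elliptic}
(See Propositions \ref{existence} and \ref{congruent}) Let $\cP$ be a finite set of primes $p\geq 5$. There is a constant $c_{\cP}>0$ such that, for all large $X$, at least $c_{\cP}X^2/(\log X)^3$ pairs of coprime integers $a,b\in[X,2X]$ have the following property. Let $E$ be the elliptic curve $y^2=x(x-a)(x+b)$. Then, for every $p\in\cP$:
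\begin{itemize}[noitemsep,label=$-$]
\item $\rho_{E,p}$ is surjective,
\item every elliptic curve over $\Q$ which is $2p$-congruent to $E$ is isomorphic to $E$ over $\Q$.
\end{itemize}
\end{mytheo}

\begin{mycor}\label{cor-points}
Let $N$ be an even positive integer which is not of the form $2^u3^v$. There are non-CM elliptic curves over $\Q$, with infinitely many distinct $j$-invariants, each of which is $N$-congruent only to itself. When $N=2p$, they can be chosen so that $Y_E^{\alpha}(2p)$ has exactly six rational points if $\alpha$ is a square, and none otherwise.
\end{mycor}

The six points come from the automorphisms of $E[2]$. Theorem \ref{thm-elliptic} is deduced from a result on Fermat equations. The modular method can show that such an equation has no solution (see e.g. \cite{HK}), but in its usual form it fails when $(1,1,1)$ is a solution whose Frey curve has no CM.

\begin{mytheo}\label{thm-fermat}
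(See Proposition \ref{fermat}) For the pairs $(a,b)$ constructed in Theorem \ref{thm-elliptic} and every $p\in\cP$, the only rational point of the projective curve $ax^p+by^p=(a+b)z^p$ is $(1:1:1)$.
\end{mytheo}

\noindent\textbf{Remarks:}
\begin{itemize}[noitemsep,label=$-$]
\item No assumption is made on the height or the conductor of the congruent curve.
\item These results fall short of the Frey--Mazur conjecture in two ways. The curve $E$ depends on $\cP$, and the level is $2p$ rather than $p$. In other words, $E[p]$ determines $E$ among the curves with full rational $2$-torsion.
\item The pairs that we construct have density zero. We prove nothing about almost all pairs.
\end{itemize}

\medskip

Here is the method. To a point $(x:y:z)$ of the Fermat curve we attach the Jacobian of $Y^p=f(X)$, where $f$ is a cubic whose roots differ by $ax^p$, $by^p$ and $-(a+b)z^p$. Its $p$-adic Tate module has rank two over $\Z_p[\zeta_p]$, and Galois acts on it by scalars modulo $1-\zeta_p$. At a prime $\ell\neq p$ dividing $ab(a+b)$, the local representation does not depend on the point. We then build a global isomorphism between the Tate modules at $(x:y:z)$ and at $(1:1:1)$, one power of $1-\zeta_p$ at a time. There are infinitely many obstructions, but they lie in finitely many Selmer groups attached to the Tate twists $\F_p(i)$. These groups can be controlled by a suitable choice of the primes dividing $a$, $b$ and $a+b$. The two Jacobians are therefore isogenous, and a comparison of heights shows that the points are equal.

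Several ingredients are borrowed. Separating rational points by Galois representations is the strategy of Faltings \cite{Faltings} and of Lawrence--Venkatesh \cite{LV}. Hypergeometric families were applied to Fermat equations by Darmon \cite{Darmon}. Filtrations like ours appear in \cite{Salter,Garnek}. Killing an adjoint Selmer group with auxiliary primes is familiar from deformation theory \cite{DDT,Ramakrishna}, and our inductive step is modelled on Mazur--Rubin \cite{MR}. Completing a Selmer computation by solving a linear equation in primes is an idea that we take from \cite{KP,ABHS}. To our knowledge, the use of these tools to prove that a known rational point is the only one is new.

\medskip

The text is organized as follows. Section \ref{sec-burau} defines the obstruction classes and computes them locally. Section \ref{sec-adapted} states the conditions needed on the coefficients and shows that they can be met. Section \ref{sec-points} proves Theorems \ref{thm-elliptic} and \ref{thm-fermat}. The general results that we quote are stated in the Appendix.

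\medskip
\noindent\textbf{Notation}
\begin{itemize}[noitemsep,label=\tiny$\bullet$]
\item $p$ is a prime with $p\geq5$. For a prime $r$, $v_r$ is the $r$-adic valuation and $G_r\subset G_{\Q}$ is a decomposition group. For a set $S$ of primes, $G_S$ is the Galois group of the largest extension of $\Q$ unramified outside $S$ and $\infty$.
\item $\omega:G_{\Q}\to\Z_p^{\times}$ is the Teichm\"uller lift of the mod $p$ cyclotomic character, and $\F_p(i)$ is $\F_p$ with the action of $\omega^i$. We identify $\F_p(1)$ with $\mu_p$, and $H^1(K,\mu_p)$ with $K^{\times}/K^{\times p}$.
\item $\OO=\Z[\mu_p]\otimes\Z_p$, with its natural action of $G_{\Q}$. We fix a uniformizer $\pi$ with $\pi^{p-1}=-p$. Then $g(\pi)=\omega(g)\pi$, so $\overline{\pi}=-\pi$ and $\pi^i\OO/\pi^{i+1}\OO=\F_p(i)$.
\item A \emph{triple} is a family $d=(d_1,d_2,d_3)$ of non-zero elements of a field of characteristic zero with $d_1+d_2+d_3=0$. When $j,k,l$ occur together, they are $1,2,3$ in some order.
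\end{itemize}

\section{The Burau representation and its specializations}\label{sec-burau}

\subsection{Basic definitions}

Let $\cU$ be the open subscheme of $\Sp\Z[1/p][e_1,e_2,e_3]$ where
\[d_1=e_2-e_3,\qquad d_2=e_3-e_1,\qquad d_3=e_1-e_2\]
are invertible. The equation $Y^p=(X-e_1)(X-e_2)(X-e_3)$ defines a smooth projective curve of genus $p-1$ over $\cU$, with one point at infinity and an action of $\mu_p$. Let $J$ be its Jacobian and $T$ the lisse sheaf $T_pJ$. A triple $d$ determines a point of $\cU$ up to translation, hence fibres $J_d$ and $T_d$.

Let $V=\F_p^3/\F_p(1,1,1)$, identified with the plane of vectors of sum zero and endowed with the standard bilinear form. It is an absolutely irreducible representation of $\mathfrak{S}_3$. Let $P_j$ be the orthogonal projector onto the line negated by the transposition $(k\,l)$. The three $P_j$ form a basis of the space $\End(V)^+$ of symmetric endomorphisms. We fix a generator $\Omega$ of the line $\End(V)^-$ of antisymmetric ones. In a suitable basis, which we call the \emph{$j$-th basis}, one has
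\begin{equation}\label{projectors}
P_j=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
P_k=\begin{pmatrix}1/4&-3/8\\-1/2&3/4\end{pmatrix},\qquad
P_l=\begin{pmatrix}1/4&3/8\\1/2&3/4\end{pmatrix}.
\end{equation}

The following facts are classical; see \cite[\S 3]{Schaefer} for the second and \cite{McMullen} for the third.

\begin{prop}\label{classical}\leavevmode
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $T_d$ is a free $\OO$-module of rank two with a semilinear Galois action. The adjoint of $\lambda\in\OO$ for the Weil pairing is $\overline{\lambda}$.
\item The divisors $(e_j,0)-\infty$ identify $J[\pi]$ with the constant sheaf $V$. Hence $T/\pi T=V(1)$.
\item Over $\mathbb{C}$, the braid group $\pi_1(\cU(\mathbb{C})/\mathfrak{S}_3)$ acts on $T$ through the reduced Burau representation: a half twist has eigenvalues $1$ and $-\zeta$, with $\zeta$ a primitive $p$-th root of unity. So the monodromy around $d_j=0$ has eigenvalues $1,\zeta^2$, and has order $p$.
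\end{enumerate}
\end{prop}

\begin{defi}
For triples $d,d'$ over $\Q$, let $\Isom(d,d')$ be the set of $\OO$-linear isomorphisms $T_d\to T_{d'}$ that preserve the Weil pairings and induce the identity of $V(1)$. The group $G_{\Q}$ acts on it by conjugation. When $d$ is fixed, we write $\Gamma=\Isom(d,d)$, and $\Gamma_i$ for the subgroup of elements congruent to $1$ modulo $\pi^i$.
\end{defi}

The set $\Isom(d,d')$ is not empty, since it contains the parallel transport along any path in $\cU(\mathbb{C})$. It is thus a torsor under the pro-$p$ group $\Gamma=\Gamma_0=\Gamma_1$.

\begin{lem}\label{layers}
For $i\geq1$, the group $\Gamma_i/\Gamma_{i+1}$ is central in $\Gamma/\Gamma_{i+1}$. The rule $1+\pi^iZ\mapsto Z$ identifies it, as a Galois module, with $\End(V)^+(i)$ if $i$ is odd and with $\End(V)^-(i)$ if $i$ is even.
\end{lem}

\begin{demo}
Centrality is clear. Galois acts on $T_d/\pi T_d$ by scalars, so the rule embeds $\Gamma_i/\Gamma_{i+1}$ in $\End(V)(i)$. Let $Z\mapsto Z^*$ be the adjoint for the Weil pairing. Braids preserve this pairing, so the anti-involution induced on $\End(V)$ inverts the elements of $\mathfrak{S}_3$. As these span $\End(V)$, it is the transposition.

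If $1+\pi^iZ\in\Gamma$, then $Z+(-1)^iZ^*\equiv0\bmod\pi$. Conversely, an element of $\End(V)$ satisfying this relation has a lift $Z$ satisfying it exactly. Then $W=\pi^iZ/2$ has $W^*=-W$, and $(1+W)(1-W)^{-1}$ is a preimage in $\Gamma_i$.
\end{demo}

The module $T_d/\pi^2T_d$ is an extension of $V(1)$ by $V(2)$. Let $\xi_d\in(\Q^{\times}/\Q^{\times p})\otimes\End(V)$ be its class. Concretely, $g\in G_{\Q}$ acts on an $\OO$-basis of $T_d$ by a matrix congruent to $\omega(g)(1+\pi\xi_d(g))$ modulo $\pi^2$, for a cocycle representing $\xi_d$.

\begin{lem}\label{first-order}
There are $\nu\in\F_p^{\times}$ and $\nu',\nu''\in\F_p$ such that, for every triple $d$ over $\Q$,
\[\xi_d=\sum_j d_j\otimes(\nu P_j+\nu')+p\otimes\nu''.\]
\end{lem}

\begin{demo}
The extension exists over $\cU$, whose coordinate ring is factorial with unit group generated by $-1,p,d_1,d_2,d_3$. Its class is therefore $\sum_jd_j\otimes K_j+p\otimes K_0$ for some $K_j\in\End(V)$. It is invariant under $\mathfrak{S}_3$, because the curve descends to $\cU/\mathfrak{S}_3$. Hence $K_0$ is scalar, $K_1$ commutes with $(2\,3)$, and $\mathfrak{S}_3$ permutes $K_1,K_2,K_3$.

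Let $\tau$ be the monodromy around $d_1=0$. Since $\tau\equiv1\bmod\pi$, Proposition \ref{classical} shows that $(\tau-1)/(\zeta^2-1)$ is an idempotent of rank one in $\End_{\OO}(T)$. Its reduction is a non-zero multiple of $K_1$. It commutes with $(2\,3)$, so it is $P_1$ or $1-P_1$.
\end{demo}

\subsection{Specialization at the points of a Fermat curve}\label{subsec-fermat}

For the rest of Section \ref{sec-burau}, $a$ is a triple of integers such that $a_1a_2a_3$ is square-free and divisible by $p$, and $S$ is the set of primes dividing $a_1a_2a_3$. Let $x_1,x_2,x_3$ be integers without common factor such that
\begin{equation}\label{eq-fermat}
a_1x_1^p+a_2x_2^p+a_3x_3^p=0,
\end{equation}
and put $b_j=a_jx_j^p$. No $x_j$ vanishes, because no ratio $a_k/a_l$ is a $p$-th power. The $b_j$ are pairwise coprime: a common prime factor would divide two of the $x_j$, and its $p$-th power would then divide the remaining coefficient. Thus $b$ is a triple. We take $\Gamma=\Isom(a,a)$.

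\begin{prop}\label{local-iso}
The Galois module $T_b$ is unramified outside $S$. For every $r\in S\setminus\{p\}$, the group $G_r$ has a fixed point in $\Isom(a,b)$.
\end{prop}

\begin{demo}
The curve has good reduction away from $b_1b_2b_3$. So let $r\neq p$ divide, say, $b_1$. Over $W=\Sp\Z_r[s,(a_1s^p+a_2)^{-1}]$, consider the family of triples
\[d(s)=(a_1s^p,\ a_2,\ -a_1s^p-a_2).\]
It defines a lisse sheaf $T$ where $a_1s$ is invertible. By Proposition \ref{classical} (iii), this sheaf is unramified at the point $s=0$ of $W_{\Q_r}$. The element $s_0=x_1/x_2$ belongs to $W(\Z_r)$, and $b=x_2^p\,d(s_0)$. The substitution $(X,Y)\mapsto(x_2^pX,x_2^3Y)$ identifies $T_{d(s_0)}$ with $T_b$, compatibly with all structures.

If $r\nmid a_1$, then $T$ extends to the regular scheme $W$ by purity of the branch locus \cite[Exp.~X, Th.~3.1]{SGA1}. Hence $T_b$ is unramified at $r$.

Suppose that $r\mid a_1$. Then $a_1s^p+a_2$ is a unit of the Tate algebra $\Q_r\langle s\rangle$, so $T$ defines a lisse sheaf on $D=\Sp\Q_r\langle s\rangle$. For a finite extension $L/\Q_r$, the ring $L\langle s\rangle$ is a principal ideal domain. Each of its units is a constant times a series congruent to $1$, and such a series is a $p$-th power because $r\neq p$. Therefore $H^1(D_{\overline{\Q}_r},\mu_p)=0$, and $\pi_1(D_{\overline{\Q}_r})$ has no non-trivial quotient which is a $p$-group.

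For each $i$, the sets $\Isom(a,d(s))/\Gamma_i$ form a finite \'etale cover of $D$. Geometrically it is a torsor under the $p$-group $\Gamma/\Gamma_i$, so it is geometrically trivial and comes from $\Sp\Q_r$. Its fibre at $s=1$ has a $G_r$-fixed point, the identity, so its fibre at $s_0$ has one too. We conclude by compactness.
\end{demo}

\subsection{Obstruction classes and their local conditions}

\begin{defi}
Let $i\geq1$. An element $f\in\Isom(a,b)$ has \emph{depth at least $i$} if $f^{-1}g(f)\in\Gamma_i$ for all $g\in G_{\Q}$. This cocycle then defines the \emph{obstruction class} $c(f)\in H^1(G_S,\Gamma_i/\Gamma_{i+1})$. By Lemma \ref{layers} we can write
\[c(f)=c_0\Omega\quad(i\text{ even}),\qquad c(f)=c_1P_1+c_2P_2+c_3P_3\quad(i\text{ odd}),\]
with \emph{coordinates} $c_0,c_1,c_2,c_3$ in $H^1(G_S,\F_p(i))$.
\end{defi}

If $r\equiv1\bmod p$, then $\F_p(i)\simeq\mu_p$ over $\Q_r$, uniquely up to a scalar. A line of $\Q_r^{\times}/\Q_r^{\times p}$ thus defines a line of $H^1(\Q_r,\F_p(i))$, which we denote in the same way.

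\begin{prop}\label{local-cond}
Let $f$ have depth at least $i$, and let $r\neq p$ be a prime dividing $a_j$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $r^{i-1}\not\equiv1\bmod p$, then $c(f)$ vanishes at $r$.
\item If $r\equiv1\bmod p$, the restriction to $G_r$ of every coordinate lies in the line generated by $a_j/a_k$. If moreover $i$ is odd, then $c_j$ and $c_1+c_2+c_3$ vanish at $r$.
\end{enumerate}
\end{prop}

\begin{demo}
The inertia group at $r$ acts $\OO$-linearly on $T_a$, through a procyclic pro-$p$ group. Let $\tau$ be an element of inertia mapping to a generator. Since $v_r(a_j)=1$, Lemma \ref{first-order} shows that $(\tau-1)/\pi$ reduces to a non-zero multiple of $P_j$ plus a scalar. By Hensel's lemma, $T_a$ has a basis of eigenvectors of $\tau$ lifting the $j$-th basis. The group $G_r$ normalizes inertia, so it permutes the two eigenlines. It acts by scalars modulo $\pi$, so it preserves each of them.

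For $g\in G_r$, let $\eta(g)\in1+\pi\OO$ be the ratio of the factors by which $g$ multiplies the two basis vectors. Then $\eta(\tau)-1$ is a uniformizer. If $r\equiv1\bmod p$, the reduction of $(\eta-1)/\pi$ is the Kummer character of
\begin{equation}\label{eta}
a_j^{\nu}(a_ka_l)^{-\nu/2}=(a_j/a_k)^{\nu}\in\Q_r^{\times}/\Q_r^{\times p}.
\end{equation}
This follows from Lemma \ref{first-order}, from \eqref{projectors}, and from the congruence $a_l\equiv-a_k\bmod r$.

By Proposition \ref{local-iso}, $f=f_r\gamma$ with $f_r$ fixed by $G_r$ and $\gamma\in\Gamma$. On $G_r$, the cocycle $c$ representing $c(f)$ therefore satisfies $\pi^ic(g)\equiv g(\gamma)-\gamma\bmod\pi^{i+1}$. In our basis, this reads
\[\pi^ic_{11}(g)\equiv g(\gamma_{11})-\gamma_{11},\qquad \pi^ic_{12}(g)\equiv\eta(g)\,g(\gamma_{12})-\gamma_{12}\pmod{\pi^{i+1}}.\]
The entries $c_{22}$ and $c_{21}$ behave in the same way, with $\eta^{-1}$ in place of $\eta$.

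The diagonal entries factor through $\Gal(\Q_r(\mu_p)/\Q_r)$, whose order is prime to $p$, so their classes vanish. Taking $g=\tau$ shows that $\gamma_{12}=\pi^{i-1}z$ with $z\in\OO$. Reducing modulo $\pi^i$ then gives $(\omega(g)^{i-1}-1)z\equiv0\bmod\pi$ for all $g\in G_r$.

In case (i), it follows that $\pi\mid z$. The factor $\eta(g)$ can then be omitted, and the class of $c_{12}$ vanishes for the same reason as that of $c_{11}$. In case (ii), $G_r$ acts trivially on $\OO$ and $c_{12}=z(\eta-1)/\pi$, which lies in the required line by \eqref{eta}. This settles even $i$. For odd $i$, by \eqref{projectors}, the vanishing of the diagonal means that $c_j=c_k+c_l=0$ at $r$, and $c_{12}$ is then a non-zero multiple of $c_k$.
\end{demo}

\section{Adapted triples}\label{sec-adapted}

\subsection{The conditions on the coefficients}

Let $a$ be a triple of integers with $a_1a_2a_3$ square-free and $2p\mid a_1$, and let $S$ be as before. Suppose given a partition $S=\cC\sqcup\cT$ into \emph{core primes} and \emph{test primes}. We assume that $2,p\in\cC$, that $a_2$ and $a_3$ each have a prime factor in $\cC$, and that all test primes are $1$ modulo $p$. Let $\cT_j$ be the set of test primes dividing $a_j$.

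For $n\in\Q^{\times}$, let $[n]=(v_r(n))_{r\in\cC}\in\F_p^{\cC}$. The vectors $[2],[a_1],[a_2],[a_3]$ are linearly independent. Let $L_j$ be the line generated by $[a_k]-[a_l]$, and put
\begin{align*}
\bA_j&=\{\varphi\in\Hom(\F_p^{\cC},\F_p)\mid\varphi[a_j]-1=\varphi[a_k]=\varphi[a_l]\},\\
\bA_j^{\circ}&=\{\varphi\in\bA_j\mid4\varphi[2]\neq1\}.
\end{align*}

\begin{lem}\label{linear}
A vector killed by every $\varphi\in\bA_j$ belongs to $L_j$. If $w_1,w_2,w_3$ are vectors such that every $\varphi\in\bA_j^{\circ}$ kills at least one of them, then one of them belongs to $L_j$.
\end{lem}

\begin{demo}
The linear span of $\bA_j$ is the annihilator of $L_j$, whence the first claim. If the second were false, $\bA_j$ would be covered by four proper affine subspaces. Each contains at most a proportion $1/p$ of its points, and $p\geq5$.
\end{demo}

A \emph{logarithm} at a prime $\ell\equiv1\bmod p$ is a surjective homomorphism $\log_{\ell}:\Q_{\ell}^{\times}\to\F_p$ with $\log_{\ell}\ell=0$. The pair $(v_{\ell},\log_{\ell})$ identifies $\Q_{\ell}^{\times}/\Q_{\ell}^{\times p}$ with $\F_p^2$. We write $\Lambda_{\ell}$ for the line $v_{\ell}=\log_{\ell}$; it contains no non-zero unramified class. We write $\varphi_{\ell}$ for the linear form on $\F_p^{\cC}$ such that $\varphi_{\ell}[r]=\log_{\ell}r$ for all $r\in\cC$.

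\begin{defi}\label{def-selmer}
Suppose that logarithms are chosen at the test primes. Let $\Sel(i)$ be the group of classes in $H^1(G_S,\F_p(i))$ that
\begin{itemize}[noitemsep,label=$-$]
\item vanish at every $r\in S\setminus\{p\}$ such that $r^{i-1}\not\equiv1\bmod p$,
\item lie in $\Lambda_{\ell}$ at every $\ell\in\cT$.
\end{itemize}
Let $\Sel_j(i)\subset\Sel(i)$ be the subgroup of classes that also vanish at every $\ell\in\cT_j$.
\end{defi}

These groups depend only on $i$ modulo $p-1$. No condition is imposed at $p$.

\begin{defi}
The triple $a$ is \emph{adapted to $p$} if there are a partition as above, a core prime $\ell_0\equiv1\bmod p$ dividing $a_1$, and logarithms at the primes of $\cT\cup\{\ell_0\}$, such that:
\begin{enumerate}[noitemsep,label=(A\arabic*)]
\item\label{A1} $\log_{\ell}\ell'=0$ for all $\ell\in\cT\cup\{\ell_0\}$ and $\ell'\in\cT$,
\item\label{A2} $\varphi_{\ell_0}[2]=1$ and $\varphi_{\ell_0}[a_1]=\varphi_{\ell_0}[a_2]=\varphi_{\ell_0}[a_3]=0$,
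\item\label{A3} $\{\varphi_{\ell}\mid\ell\in\cT_j\}=\bA_j^{\circ}$ for each $j$,
\item\label{A4} $\Sel(i)=0$ for even $i$, and $\Sel_j(i)=0$ for each $j$ and each odd $i\not\equiv1\bmod p-1$.
\end{enumerate}
\end{defi}

By \ref{A1}, $\log_{\ell}n=\varphi_{\ell}[n]$ whenever $n$ is an $S$-unit times a $p$-th power. In particular, $\Lambda_{\ell}$ is generated by $a_j/a_k$ for $\ell\in\cT_j$, so it is the line of Proposition \ref{local-cond}.

\subsection{Construction of adapted triples}

Let $\cP$ be a non-empty finite set of primes $p\geq5$, and let $M$ be their product.

\begin{lem}\label{chebotarev}
Let $D$ be a positive multiple of $M$. For $p\in\cP$ and $1\leq i\leq p-2$, let $H_{p,i}$ be a finite subgroup of $H^1(\Q,\F_p(i))$ and $\lambda_{p,i}:H_{p,i}\to\F_p(i)$ a linear map. There are infinitely many primes $\ell\equiv1\bmod D$ at which all these classes are unramified, and which have a Frobenius element $\sigma$ such that $c(\sigma)=\lambda_{p,i}(c)$ for all $p$, $i$ and $c\in H_{p,i}$.
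\end{lem}

\begin{demo}
Let $K=\Q(\mu_D)$. The abelian group $\Gal(K/\Q)$ acts on $\F_p(i)$ by a non-trivial character, so its cohomology vanishes and $H_{p,i}$ injects into $\Hom(G_K,\F_p(i))$. For fixed $p$, these images lie in distinct eigenspaces for $\Gal(K/\Q)$, so they are independent. Hence $G_K\to\prod_{p,i}\Hom(H_{p,i},\F_p(i))$ is onto, and Chebotarev's theorem applies.
\end{demo}

When $i=1$ and $c$ is the class of a rational number $n$, the value $c(\sigma)$ is the $p$-th power residue symbol of $n$. This symbol defines a logarithm at $\ell$. So the lemma lets us prescribe the logarithms of finitely many given primes, independently of the conditions for $2\leq i\leq p-2$.

\begin{prop}\label{existence}
For $X$ large, there are $\gg_{\cP}X^2/(\log X)^3$ triples $a$ with $a_1,a_2\in[X,2X]$ that are adapted to every $p\in\cP$.
\end{prop}

\begin{demo}
The partition and $\ell_0$ will be the same for all $p\in\cP$. Every condition below on logarithms or Selmer groups is imposed for each $p\in\cP$.

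\smallskip\noindent\emph{Step 1: The core primes.}
By Lemma \ref{chebotarev}, choose $\ell_0\equiv1\bmod M$ and logarithms such that $\log_{\ell_0}2=1$. Choose a finite set $R$ of odd primes, each congruent to $-u$ for some $u\in(\Z/M^2\ell_0\Z)^{\times}$ of odd order. We require that every such $u$ occurs, and that $u=1$ occurs more than $2|\cP|+4$ times. Every $r\in R$ has even order modulo each $p\in\cP$.

Put $\cC_0=\{2,\ell_0\}\cup\cP\cup R$ and $\cC=\cC_0\cup\{q_1,q_2,q_3\}$, where the $q_j$ are for now just symbols. Define
\[[a_1]=[q_1]+\sum_{r\in\cC_0}[r],\qquad[a_2]=[q_2],\qquad[a_3]=[q_3],\]
so that the sets $\bA_j^{\circ}$ make sense. Define $\varphi_{\ell_0}$ by $\log_{\ell_0}$ on $\cC_0$, and on the $[q_j]$ by requiring \ref{A2}.

\smallskip\noindent\emph{Step 2: The first test primes.}
We add test primes one at a time. To add a prime to $\cT_j$, we select a form $\varphi_{\ell}\in\bA_j^{\circ}$ for each $p$. Lemma \ref{chebotarev} then gives a new prime $\ell$ and logarithms such that
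\begin{equation}\label{test}
\ell\equiv1\bmod M^2\ell_0\prod\ell',\qquad\log_{\ell}\ell'=0,\qquad\log_{\ell}r=\varphi_{\ell}[r]\quad(r\in\cC_0),
\end{equation}
where $\ell'$ runs over the previous test primes. Thus \ref{A1} always holds. We add primes until every element of each $\bA_j^{\circ}$ has been selected and $|\cT_j|>2|\cC_0|$ for each $j$.

For $2\leq i\leq p-2$, consider the groups $\Sel(i)$ ($i$ even) and $\Sel_j(i)$ ($i$ odd) of Definition \ref{def-selmer}, formed with the current set $\cC_0\cup\cT$ in place of $S$. We call them the \emph{current groups}. Each current group $H$ has a dual Selmer group $H^{\perp}\subset H^1(\Q,\F_p(p-i))$, and Proposition \ref{duality} computes $\dim H-\dim H^{\perp}$. The global terms vanish, and the local contributions are as follows:
\begin{itemize}[noitemsep,label=$-$]
\item at most $0$ at $\infty$, and at most $2$ at each prime of $\cC_0$,
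\item if $i$ is even, at most $0$ at each $r\in R$, and $-1$ when $r\equiv-1\bmod M$,
\item $-1$ at $\ell\in\cT_j$ if $H=\Sel_j(i)$, and $0$ at every other test prime.
\end{itemize}
By our choices the total is negative. So $H^{\perp}\neq0$, and this remains true when more test primes are added.

\smallskip\noindent\emph{Step 3: Killing the current groups.}
Select a non-zero class in each $H^{\perp}$, and one in each non-zero $H$. At most four selected classes lie in a given $H^1(\Q,\F_p(i))$, and always $2\leq i\leq p-2$. Four hyperplanes cannot cover a vector space over $\F_p$. By Lemma \ref{chebotarev}, we can therefore add a test prime $\ell$ satisfying \eqref{test} at which all the selected classes are unramified and non-zero.

Let $H'$ be the group that replaces $H$, and let $c\in H'$. The local pairings of $c$ with the selected class of $H^{\perp}$ sum to zero, and they vanish away from $\ell$. So $c$ is orthogonal at $\ell$ to the unramified line, which means that it is unramified there. As it lies in $\Lambda_{\ell}$, it vanishes at $\ell$. Thus $H'$ is contained in the kernel of $H\to H^1(\Q_{\ell},\F_p(i))$, which is a proper subgroup if $H\neq0$. After finitely many repetitions, all the current groups vanish. The set $\cT$ is now fixed.

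\smallskip\noindent\emph{Step 4: The last three primes.}
Put
\[A_1=\prod_{r\in\cC_0\cup\cT_1}r,\qquad A_2=\prod_{\ell\in\cT_2}\ell,\qquad A_3=-\prod_{\ell\in\cT_3}\ell,\qquad D=|A_1A_2A_3|.\]
We choose $n_1,n_2,n_3\in(\Z/D\Z)^{\times}$ with $\sum A_jn_j=0$, one prime at a time.
\begin{itemize}[noitemsep,label=$-$]
\item Modulo $p\in\cP$, take the three $n_j$ equal to one primitive root. This works because $(A_1,A_2,A_3)\equiv(0,1,-1)$.
\item Modulo $2$ or $r\in R$, take $(1,1,-A_2/A_3)$.
\item Modulo a prime $\ell\in\cT\cup\{\ell_0\}$ dividing $A_j$, take $n_j,n_k$ with logarithms $\varphi_{\ell}[q_j],\varphi_{\ell}[q_k]$, and put $n_l=-A_kn_k/A_l$. Since $\varphi_{\ell}[a_k]=\varphi_{\ell}[a_l]$, the logarithm of $n_l$ is $\varphi_{\ell}[q_l]$.
\end{itemize}
As $A_1$ and $A_2$ are coprime, the $n_j$ lift to integers with $\sum A_jn_j=0$. Consider the forms
\[q_1=n_1-DA_3u,\qquad q_2=n_2-DA_3v,\qquad q_3=n_3+D(A_1u+A_2v).\]
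They satisfy $\sum A_jq_j=0$, and their values are prime to $D$. Modulo a prime not dividing $D$, which is odd, $(A_jq_j)_j$ takes the value $(1,1,-2)$. By Proposition \ref{primes}, there are $\gg X^2/(\log X)^3$ pairs $(u,v)$ for which the $q_j$ are prime and $A_1q_1,A_2q_2\in[X,2X]$. Discarding $O(X)$ pairs, we may assume that the $q_j$ are distinct. The triple $a=(A_jq_j)_j$ then satisfies \ref{A1}, \ref{A2} and \ref{A3}.

\smallskip\noindent\emph{Step 5: Verification of \ref{A4}.}
Let $i\not\equiv1\bmod p-1$. The $q_j$ are primitive roots modulo $p$, so the classes of $\Sel(i)$ vanish at these primes. If also $i\not\equiv0$, the groups in \ref{A4} are thus contained in the current groups, which are zero.

It remains to treat $\chi\in\Sel(0)$. View it as an id\`ele class character, with components $\chi_v$. Let $\ell\in\cT$. For $v\neq\ell$, one has $\chi_v(\ell)=0$. Indeed, $\chi_v$ is trivial at $\infty$, at $2$, on $R$ and at the $q_j$; it is unramified outside $S$; and at the remaining primes $\ell$ is a local $p$-th power by \eqref{test}. By reciprocity, $\chi_{\ell}(\ell)=0$.

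Moreover, $\chi_{\ell}$ is a multiple of the Hilbert symbol $(\kappa,\cdot)$, where $\kappa$ generates $\Lambda_{\ell}$. This symbol is alternating because $p$ is odd, so $\chi_{\ell}(\kappa)=0$. As $\ell$ and $\kappa$ generate $\Q_{\ell}^{\times}/\Q_{\ell}^{\times p}$, we get $\chi_{\ell}=0$. Hence $\chi$ is a Dirichlet character modulo $M^2\ell_0$, of odd order and trivial on $R$. By the choice of $R$, it is trivial.
\end{demo}

\section{Application to rational points}\label{sec-points}

In this section, $a$ is a triple adapted to $p$.

\subsection{The Fermat curve}

The twists $i\equiv1\bmod p-1$ are not covered by \ref{A4}. For these the relevant group is not zero, but it is small enough.

\begin{lem}\label{kummer}
Let $H$ be the space of $(c_1,c_2,c_3)\in H^1(G_S,\mu_p)^3$ such that, for every $j$ and every $\ell\in\cT_j$, the three classes lie in $\Lambda_{\ell}$ at $\ell$, while $c_j$ and $c_1+c_2+c_3$ vanish at $\ell$. Then $\dim H\leq1$.
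\end{lem}

\begin{demo}
The group $H^1(G_S,\mu_p)$ consists of the $S$-units modulo $p$-th powers. For $\ell\in\cT$, the condition of lying in $\Lambda_{\ell}$ says that $v_{\ell}(c_j)=\varphi_{\ell}[c_j]$. So an element of $H$ is determined by the three vectors $[c_j]$. By \ref{A3} and Lemma \ref{linear}, $[c_j]\in L_j$ and $\sum[c_j]\in L_1\cap L_2=0$. The lines $L_1,L_2,L_3$ span a plane, so these conditions define a space of dimension one.
\end{demo}

\begin{prop}\label{rigidity}
Let $b$ be the triple attached in Section \ref{subsec-fermat} to a solution of \eqref{eq-fermat}. Then $G_{\Q}$ has a fixed point in $\Isom(a,b)$. In particular, $J_a$ and $J_b$ are isogenous over $\Q$.
\end{prop}

\begin{demo}
Every element of $\Isom(a,b)$ has depth at least $1$. We show that if $f$ has depth at least $i$, then some element of $f\Gamma_{i-1}$ has depth at least $i+1$. The resulting sequence converges to a fixed point, and the last claim follows from Proposition \ref{heights} (i).

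It is enough to arrange that $c(f)=0$. Indeed, the cocycle is then the coboundary of the image of some $\gamma\in\Gamma_i$, and $f\gamma^{-1}$ has depth at least $i+1$.

If $i=1$, then $c(f)=\xi_b-\xi_a$. This is zero by Lemma \ref{first-order}, since each $b_j/a_j$ is a $p$-th power.

Suppose that $i\not\equiv1\bmod p-1$. By Proposition \ref{local-cond}, $c_0\in\Sel(i)$ if $i$ is even, and $c_j\in\Sel_j(i)$ for each $j$ if $i$ is odd. So $c(f)=0$ by \ref{A4}.

Suppose finally that $i>1$ and $i\equiv1\bmod p-1$. By Proposition \ref{local-cond}, $c(f)$ belongs to the space $H$ of Lemma \ref{kummer}. Choose $\gamma\in\Gamma_{i-1}$ lifting $\Omega$. Galois acts trivially on $\Gamma_{i-1}/\Gamma_i$, so $\gamma$ has depth at least $i$ as an element of $\Isom(a,a)$. Proposition \ref{local-cond}, applied to the solution $(1,1,1)$, shows that $c(\gamma)\in H$. On a generator of tame inertia at a prime of $\cT_1$, the value of $c(\gamma)$ is a non-zero multiple of $P_1\Omega-\Omega P_1\neq0$, by Lemma \ref{first-order}. So $c(\gamma)$ generates $H$. Since $\Gamma_i/\Gamma_{i+1}$ is central, one has $c(f\gamma^m)=c(f)+m\,c(\gamma)$, which vanishes for a suitable $m$.
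\end{demo}

\begin{prop}\label{fermat}
There is a constant $X_0(p)$ such that, if $a_1,a_2\in[X,2X]$ with $X\geq X_0(p)$, then $(1:1:1)$ is the only rational point of the curve \eqref{eq-fermat}.
\end{prop}

\begin{demo}
All constants depend only on $p$. For a triple $d$ of coprime integers, let $h(d)=\log\max|d_j|$. Over $\Qbar$, the polarized Jacobian $J_d$ depends only on $d_1/d_2$. This gives a morphism from $\mathbb{P}^1$ to the Satake compactification of $\mathcal{A}_{p-1}$. It is not constant: by Torelli's theorem a polarized Jacobian determines its curve, and a curve of genus at least two is a cyclic cover of $\mathbb{P}^1$ in only finitely many ways. By Proposition \ref{heights} (iii) and the functoriality of heights, there is $\theta>0$ such that
\[h_{\mathrm{Fal}}(J_d)=\theta h(d)+O(\log(2+h(d))).\]

Let $b=(a_jx_j^p)_j$ come from a rational point. Propositions \ref{rigidity} and \ref{heights} (ii) give $h_{\mathrm{Fal}}(J_b)\leq h_{\mathrm{Fal}}(J_a)+O(\log h(a))$. Hence $h(b)\leq h(a)+O(\log h(a))$. All the $|a_j|$ lie in $[X,4X]$, so $|x_j|^p\leq(\log X)^{O(1)}$.

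Now \eqref{eq-fermat} can be written $a_1(x_1^p-x_3^p)=-a_2(x_2^p-x_3^p)$. Thus $a_2$ divides $x_1^p-x_3^p$, which is smaller than $a_2$ in absolute value when $X$ is large. It follows that $x_1=x_3$, and then that $x_2=x_3$.
\end{demo}

\subsection{The curve $Y_E(2p)$}

For a triple $d$, let $E_d$ be the elliptic curve $y^2=x(x-d_1)(x+d_2)$, so that
\[j(E_d)=2^8\,\frac{(d_1^2+d_1d_2+d_2^2)^3}{(d_1d_2d_3)^2}.\]
This is symmetric in $d_1,d_2,d_3$. Put $E=E_a$, and let $F/\Q$ be $2p$-congruent to $E$. Then $F$ has full rational $2$-torsion, so it is a quadratic twist of $E_b$ for some triple $b$ of pairwise coprime integers. We must show that $b$ comes from the Fermat curve. The congruence does not tell us which $b_j$ a given prime of $S$ divides, nor to what power. We will recover this from \ref{A2} and \ref{A3}.

\begin{lem}\label{tate}
Each $b_j$ is an $S$-unit times a $p$-th power. Let $\ell\in\cT\cup\{\ell_0\}$, and put $\epsilon_{\ell}=1$ if $\ell\in\cT$ and $\epsilon_{\ell_0}=0$. There is an index $j$ such that $m_{\ell}=v_{\ell}(b_j)$ is non-zero in $\F_p$, and
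\begin{equation}\label{eq-tate}
\varphi_{\ell}[b_k]=\varphi_{\ell}[b_l],\qquad\varphi_{\ell}\big([b_j]-[b_k]-4[2]\big)=m_{\ell}\big(\epsilon_{\ell}-4\varphi_{\ell}[2]\big).
\end{equation}
\end{lem}

\begin{demo}
Recall that, at a prime $r\neq p$, the image of inertia on the $p$-torsion of an elliptic curve has order divisible by $p$ exactly when the valuation of the $j$-invariant is negative and prime to $p$. This follows from the theory of the Tate curve and from the fact that this order divides $24$ in the potentially good case \cite{Serre}.

If $r$ is odd and divides $b_1b_2b_3$, then $v_r(j(F))=-2v_r(b_1b_2b_3)$. Since $E[p]$ is unramified outside $S$, the first claim follows. Since $v_{\ell}(j(E))=-2$, the prime $\ell$ divides some $b_j$ with $m_{\ell}\neq0$. Then $b_k\equiv-b_l\bmod\ell$, which gives the first equation.

The Tate parameter $q$ of $F$ at $\ell$ equals $(b_j/16b_k)^2$ up to an element of $1+\ell\Z_{\ell}$, hence up to a $p$-th power. As $\mu_p\subset\Q_{\ell}$, the projective representation of $G_{\ell}$ on $F[p]$ cuts out $\Q_{\ell}(q^{1/p})$. The same holds for $E$, so the two Tate parameters generate the same line of $\Q_{\ell}^{\times}/\Q_{\ell}^{\times p}$. In the coordinates $(v_{\ell},\log_{\ell})$, the line attached to $E$ is generated by $(1,\epsilon_{\ell}-4\varphi_{\ell}[2])$. This gives the second equation.
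\end{demo}

\begin{prop}\label{descent}
After permuting the $b_j$, each $b_j/a_j$ is a $p$-th power in $\Q$.
\end{prop}

\begin{demo}
The vectors $[b_1],[b_2],[b_3]$ have disjoint supports.

\smallskip\noindent\emph{Step 1: These vectors are pairwise distinct.}
Suppose for instance that $[b_2]=[b_3]$, so that both vanish. Put $w=[b_1]-4[2]$. Whichever $b_j$ the prime $\ell$ divides, \eqref{eq-tate} gives
\begin{equation}\label{degenerate}
\varphi_{\ell}(w)=m_{\ell}(\epsilon_{\ell}-4\varphi_{\ell}[2])\neq0\qquad(\ell\in\cT\cup\{\ell_0\}).
\end{equation}
Fix $j$. By \ref{A3}, the affine function $\varphi\mapsto\varphi(w)$ on $\bA_j$ can only vanish on the hyperplane $4\varphi[2]=1$. It is therefore a constant or a multiple of $1-4\varphi[2]$. By the first part of Lemma \ref{linear}, we can write
\[w=t_1[a_1]+t_2[a_2]+t_3[a_3]+t[2],\qquad t_1+t_2+t_3=0,\]
with $t\in\{0,-4t_j\}$. This expression is unique, so the last condition holds for all three values of $j$. By \ref{A2} and \eqref{degenerate}, $t=\varphi_{\ell_0}(w)\neq0$. Hence $t_1=t_2=t_3=-t/4$, and their sum is not zero. This is a contradiction.

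\smallskip\noindent\emph{Step 2: The core primes.}
By \ref{A3} and the first equation of \eqref{eq-tate}, every $\varphi\in\bA_j^{\circ}$ kills one of the three differences between $[b_1],[b_2],[b_3]$. By Lemma \ref{linear}, each of the distinct lines $L_1,L_2,L_3$ contains one of these differences, which are non-zero. After permuting the $b_j$, we thus have $[b_k]-[b_l]\in L_j$ for every $j$. The cyclic differences sum to zero, so the three factors of proportionality agree. In other words, there are $m\in\F_p^{\times}$ and a vector $w'$ with
\[[b_j]=m[a_j]+w'\qquad(j=1,2,3).\]
A core prime divides exactly one $a_j$ and at most one $b_j$, so for some index it divides neither. Hence $w'=0$. In particular, $\ell_0\mid b_1$ and $m_{\ell_0}=m$. By \ref{A2}, the second equation of \eqref{eq-tate} at $\ell_0$ reads $-4=-4m$. So $m=1$, and $[b_j]=[a_j]$ for all $j$.

\smallskip\noindent\emph{Step 3: The test primes.}
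Let $\ell\in\cT_j$. We now know that $\varphi_{\ell}[b_j]-1=\varphi_{\ell}[b_k]=\varphi_{\ell}[b_l]$. The first equation of \eqref{eq-tate} forces $\ell$ to divide $b_j$. The second gives $m_{\ell}=1$, because $4\varphi_{\ell}[2]\neq1$. All the valuations of each $b_j/a_j$ are therefore divisible by $p$.
\end{demo}

\begin{prop}\label{congruent}
The representation $\rho_{E,p}$ is surjective. If $a_1,a_2\in[X,2X]$ with $X\geq X_0(p)$, then $F$ is isomorphic to $E$ over $\Q$.
\end{prop}

\begin{demo}
If $E[p]$ were reducible, some curve isogenous to $E$ would have a rational cyclic isogeny of degree $4p$, which is impossible \cite{Mazur,Kenku}. The image of $\rho_{E,p}$ is thus irreducible, and inertia at $\ell_0$ shows that its order is divisible by $p$. By \cite[Proposition 15]{Serre} it contains $\mathrm{SL}_2(\F_p)$, and its determinant is onto.

By Propositions \ref{descent} and \ref{fermat}, $b$ is proportional to a permutation of $a$. So $j(F)=j(E)$. This number is not an integer, hence $F$ is the twist of $E$ by a character $\chi$ of order at most two. The congruence gives $u\in\mathrm{GL}_2(\F_p)$ such that $\rho_{E,p}(g)\,u\,\rho_{E,p}(g)^{-1}=\chi(g)u$ for all $g$. Then $u$ commutes with the commutator subgroup $\mathrm{SL}_2(\F_p)$, so it is scalar and $\chi$ is trivial.
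\end{demo}

Theorems \ref{thm-elliptic} and \ref{thm-fermat} follow from Propositions \ref{existence}, \ref{fermat} and \ref{congruent}, applied with $(a,b)=(a_1,a_2)$.

For Corollary \ref{cor-points}, take a prime $p\geq5$ dividing $N$. An $N$-congruence restricts to a $2p$-congruence, and a given $j$-invariant arises from only finitely many coprime triples. When $N=2p$, the rational points of $Y_E(N)$ are the Galois-equivariant automorphisms of $E[2p]$, taken modulo $\pm1$. These automorphisms form the group $\mathrm{GL}_2(\F_2)\times\F_p^{\times}$, and $(g,u)$ has determinant $u^2$. This gives the stated count.

\appendix
\section{Results used in the text}

\subsection{Global duality}

For each place $v$ of $\Q$, let $\mathcal{L}_v$ be a subspace of $H^1(\Q_v,\F_p(i))$, equal to the unramified subspace for almost all $v$. Let $H$ be the group of global classes lying in every $\mathcal{L}_v$. Let $H^{\perp}\subset H^1(\Q,\F_p(1-i))$ be defined in the same way by the orthogonal complements of the $\mathcal{L}_v$ under local Tate duality. For a prime $v\neq p$, the two unramified subspaces are orthogonal complements of each other.

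\begin{prop}\label{duality}
(See \cite[\S 2.3]{DDT}) The local pairings of two global classes sum to zero. The groups $H$ and $H^{\perp}$ are finite, and
\[\dim H-\dim H^{\perp}=h^0(\Q,\F_p(i))-h^0(\Q,\F_p(1-i))+\sum_v\big(\dim\mathcal{L}_v-h^0(\Q_v,\F_p(i))\big).\]
Moreover, $h^1(\Q_v,\F_p(i))-h^0(\Q_v,\F_p(i))\leq2$ for every $v$.
\end{prop}

\subsection{Primes and heights}

We need only the case of complexity one of the theorem of Green and Tao, which also follows from the circle method.

\begin{prop}\label{primes}
(See \cite[\S 1]{GT}) Let $q_1,q_2,q_3:\Z^2\to\Z$ be affine-linear forms whose linear parts are pairwise independent, and such that no prime divides all the values of $q_1q_2q_3$. Let $K_X$ be convex regions of area $\gg X^2$, contained in a ball of radius $O(X)$ about the origin, on which the forms are positive. For $X$ large, $K_X$ contains $\gg X^2/(\log X)^3$ integer points at which the three forms are prime.
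\end{prop}

\begin{prop}\label{heights}
Let $A,B$ be principally polarized abelian varieties of dimension $g$ over $\Q$, and let $h_{\mathrm{Fal}}$ denote the stable Faltings height.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item (\cite[\S 5]{Faltings}) If $T_pA\simeq T_pB$ as $G_{\Q}$-modules, then $A$ and $B$ are isogenous over $\Q$.
\item (\cite{MW,GR}) If $A$ and $B$ are isogenous over $\Q$, there is an isogeny $A\to B$ of degree at most $C\max(1,h_{\mathrm{Fal}}(A))^C$, where $C$ depends only on $g$. An isogeny of degree $n$ changes $h_{\mathrm{Fal}}$ by at most $\frac12\log n$.
\item (\cite[\S 3]{Faltings}) Let $h\geq0$ be a Weil height on the Satake compactification of $\mathcal{A}_g$, attached to the Hodge $\Q$-line bundle, which is ample. Then $h_{\mathrm{Fal}}(A)=h([A])+O(\log(2+h([A])))$.
\end{enumerate}
\end{prop}

\end{document}
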